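\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title[Hypoellipticity and analytic frames]{A necessary and sufficient condition for hypoellipticity of smooth vector fields with an analytic frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize hypoellipticity for a class of infinitely degenerate operators $-\sum X_j^2-X_0$ in any dimension, with no product structure and no assumption on the degenerate set. The class contains all systems $X_j=\rho_jZ_j$ without common zeros, where the $Z_j$ are real analytic vector fields and the $\rho_j$ are arbitrary smooth functions. Such an operator is hypoelliptic if and only if the Feynman--Kac solutions of finitely many explicit Schr\"odinger equations decay faster than every power of the coupling constant. Equivalently, a stopped Malliavin form has all negative moments. In the absence of drift, hypoellipticity is also equivalent to a logarithmic estimate.
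\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the hypoellipticity of
\begin{equation}\label{L}
L=-\sum_{j=1}^mX_j^2-X_0+\sum_{j=1}^m b_jX_j+b_0
\end{equation}
in a bounded open set $\Omega\subset\R^n$. All coefficients are real and smooth, and $X_0,\dots,X_m$ are vector fields with no common zero. H\"ormander's bracket condition is sufficient \cite{Hor67}. Derridj \cite{Der} proved that it is also necessary for analytic coefficients. For smooth coefficients it is not necessary \cite{Fed}, and the answer can depend on the rate at which a flat coefficient vanishes \cite{KS}.

Many sufficient conditions are known in the infinitely degenerate regime. They come from the Malliavin calculus \cite{KS,BM} or from energy estimates, often logarithmic ones \cite{Mor,Koh,Chr01,KoS}. Christ \cite{Chr00} proposed a possible form of a characterization, in terms of a metric in phase space. Matching necessary conditions have been found for operators in which variables can be separated \cite{KS,Mor,Hos,Koi,MM,KoS}. Recently Akhunov and Korobenko \cite{AK} obtained necessary conditions for $L_1(x)+g(x)L_2(y)$ from the growth of spectral profiles, that is, solutions of $(L_1+\lambda g)v=0$. They point out that a sharp condition for smooth coefficients remains an open problem.

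We solve this problem for vector fields that have an \emph{adapted analytic frame} (Definition \ref{def:frame}). The basic example is
\begin{equation}\label{weights}
X_j=\rho_jZ_j,\qquad Z_j\text{ real analytic},\quad \rho_j\in C^\infty(\Omega),\quad 0\le j\le m.
\end{equation}
The $Z_j$ need not commute. The weights may depend on all variables, oscillate, and vanish on arbitrary closed sets. Table \ref{table} lists some simple cases in which the criterion can be evaluated by hand.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\caption{Special cases of Theorem \ref{thm:rates}, with $\rho=e^{-|x|^{-\alpha}}$.}\label{table}
\begin{tabular}{|l|l|l|}\hline
\textbf{Operator}&\textbf{Hypoelliptic for}&\textbf{Earlier work}\\\hline
$\pd_x^2+\rho^2\pd_y^2$&all $\alpha$&\cite{Fed}\\\hline
$\pd_x^2+x^{2k}\pd_{y_1}^2+\rho^2\pd_{y_2}^2$&$\alpha<k+1$ only&\cite{KS,Hos,Koi}\\\hline
$\pd_x^2+x^{2k}\pd_{y_1}^2+\rho^2(\pd_{y_2}+y_1\pd_{y_3})^2$&$\alpha<k+1$ only&\\\hline
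$\pd_x^2+\rho^2\pd_{y_1}^2+x^ky_1\pd_{y_2}$&$\alpha<k+2$ only&\\\hline
\end{tabular}
\end{table}

Here is the idea for \eqref{weights}. Choose a set $S$ of indices. Consider the region where the fields $Z_j$, $j\in S$, are within $\eps$ of violating the bracket condition, and where the other weights are at most $\eps$. Inside this region the diffusion generated by $L$ follows a lower dimensional orbit. {\bf The operator fails to be hypoelliptic exactly when, for some $S$ and arbitrarily small $\eps$, the diffusion can travel a fixed distance in this region with probability at least a fixed power of $\eps$.}

The proof gives one sufficient condition and one necessary condition, both valid for every operator \eqref{L}. The main work is to close the gap between them. If the sufficient condition fails, we show that the diffusion moves along an approximate integral manifold of the $X_j$. We then use the frame to identify a single family of analytic vector fields tangent to that manifold along the whole path. Only this last step requires the frame to be adapted. We make no claim of equivalence without it, and we do not treat operators that cannot be written in the form \eqref{L}.

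\subsection{Organization of the paper}
Section \ref{sec:main} states the criterion and Section \ref{sec:appl} its applications. Section \ref{sec:tools} sets up an asymptotic language, and Section \ref{sec:applproofs} derives the applications. The criterion is proved in Sections \ref{sec:suff}--\ref{sec:gap}. Appendix \ref{app} records standard bounds for stochastic flows.

\section{Main criterion}\label{sec:main}
We call $L$ hypoelliptic if a distribution $u$ is smooth in every open subset of $\Omega$ in which $Lu$ is smooth. We write $X_I$ for an iterated bracket of $X_0,\dots,X_m$ of length $|I|\ge1$.

Let $W^0_t=t$, and let $W^1,\dots,W^m$ be independent Brownian motions of variance $2t$. The Stratonovich equation $dx_t=\sum_{j=0}^mX_j(x_t)\circ dW^j_t$ defines a diffusion with generator $\sum_{j\ge1} X_j^2+X_0$. Let $\Phi_{s,t}$ be its flow, and let $\tau_r$ be the first time at which $|x_t-x_0|=r$.

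We use two extensions $p_t$ of $x_t$ to a space $\Omega\times\Xi$ with $\Xi$ a compact manifold. In the first, the second component is a parameter and does not move. In the second, $\Xi=S^{n-1}$ and $p_t=(x_t,\xi_t)$, where $\xi_t$ is the direction of $(D\Phi_{0,t})^{-T}\xi_0$. This process is driven by the Hamilton fields $H_j$ of $\sigma_j(x,\xi)=\langle\xi,X_j(x)\rangle$, projected to the cosphere bundle.

\begin{defn}
The {\bf profile} of a smooth function $V\ge0$ on $\Omega\times\Xi$ is
\[
\cP_V(p;r,\lambda)=\E_p\exp\Big(-\lambda\int_0^{\tau_r}V(p_t)\,dt\Big).
\]
We call $V$ a {\bf barrier} if $\sup_{K\times\Xi}\cP_V(\cdot\,;r,\lambda)=O(\lambda^{-N})$ as $\lambda\to\infty$, for every compact $K\subset\Omega$, every $0<r<\dist(K,\pd\Omega)$ and every $N$.
\end{defn}

For $V=V(x)$, the profile is the value at the center of a ball of the probabilistic solution of $(-\sum X_j^2-X_0+\lambda V)v=0$ with boundary values $1$. It takes the place of the spectral profile of \cite{AK}. It decreases with $r$, so only small $r$ matter.

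Our first potential is defined on the cosphere bundle:
\[
\sigma(x,\xi)=|\xi|^{-2}\sum_{j=0}^m\sigma_j(x,\xi)^2 .
\]
It is a barrier exactly when $\int_0^{\tau_r}\sigma(p_t)dt$ has locally bounded negative moments of all orders. Apart from the drift term and the normalization of $\xi_t$, this integral is the reduced covariance form of Malliavin \cite{Mal,KS}, stopped at $\tau_r$.

The second potential depends on a {\bf frame}. This consists of vector fields $Z_1,\dots,Z_q$, real analytic near $\overline\Omega$, and smooth maps $a_j:\Omega\to\R^q$ such that
\[
X_j(x)=Z_{a_j(x)}(x),\qquad\text{where } Z_v=\sum_i v_iZ_i .
\]
Every system has a frame, for instance $Z_i=\pd_i$.

Let $\cG$ be the compact space of all linear subspaces $\theta\subset\R^q$, and let $\pi_\theta$ be the orthogonal projection onto $\theta$. Let $Y_1^\theta,\dots,Y_J^\theta$ be the iterated brackets of length at most $N_0$ of $Z_{\pi_\theta e_1},\dots,Z_{\pi_\theta e_q}$. We fix $N_0$ so large that
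\begin{equation}\label{fingen}
[Y^\theta_i,Y^\theta_j]=\sum_lc_{ij}^l(x,\theta)Y^\theta_l,\qquad c_{ij}^l\in C^\infty(\overline\Omega\times\cG).
\end{equation}
This is possible because the brackets are analytic in $x$ and in the entries of $\pi_\theta$, and increasing sequences of coherent subsheaves of a coherent analytic sheaf are locally stationary \cite[Ch.~5]{GR}. One complexifies, takes real parts and uses a partition of unity. Put
\[
\Lambda_\theta=\sum_{l_1,\dots,l_n}\det(Y^\theta_{l_1},\dots,Y^\theta_{l_n})^2,\qquad
U(x,\theta)=\Lambda_\theta(x)+\sum_{j=0}^m\dist(a_j(x),\theta)^2 .
\]
Here $\theta\in\cG$ is a parameter.

\begin{defn}\label{def:frame}
A frame is {\bf adapted} if for every compact $K\subset\Omega$, every $j$ and every multi-index $\alpha$ there are $C,N,\gamma>0$ such that
\begin{equation}\label{adapted}
|a_j(x)|\,\big|\langle\xi,Z_{\pd^\alpha a_j(x)}(x)\rangle\big|\le C\Big(\sum_{|I|\le N}|\langle\xi,X_I(x)\rangle|\Big)^\gamma,\qquad x\in K,\ |\xi|=1 .
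\end{equation}
\end{defn}

Thus differentiating the coefficients $a_j$ should produce no direction that the brackets miss.

\begin{thm}[Main criterion]\label{thm:main}
Let $L$ be as in \eqref{L}, and fix a frame. Consider the statements:
\begin{enumerate}
\item[(a)] $L$ is hypoelliptic;
\item[(b)] every $L^2$ solution of $Lu=0$ in an open subset of $\Omega$ is locally bounded;
\item[(c)] $U$ is a barrier;
\item[(d)] $\sigma$ is a barrier.
\end{enumerate}
Then {\rm(d)}$\Rightarrow${\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}. If the frame is adapted, all four statements are equivalent.
\end{thm}

In particular, if there is an adapted frame, hypoellipticity does not depend on $b_0,\dots,b_m$.

\section{Applications of the criterion}\label{sec:appl}
We begin with the scope of Definition \ref{def:frame}. Analytic always means analytic near $\overline\Omega$.

\begin{prop}\label{prop:examples}
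A system $X_0,\dots,X_m$ has an adapted frame in each of the following cases.
\begin{enumerate}
\item It has the form \eqref{weights}.
\item The variables split as $(x,y)$, the fields $\pd_{x_i}$ lie in the $C^\infty$-module generated by the $X_I$, and each $X_j$ is a finite sum of terms $\rho(x)Z$, with $\rho$ smooth and $Z$ analytic and independent of $x$.
\item $X_j=Z_j+F_j$ with $Z_j$ analytic, and each derivative of the coefficients of $F_j$ is locally bounded by $C(\sum_{|I_i|\le N}|\det(X_{I_1},\dots,X_{I_n})|)^\gamma$ for some $C,N,\gamma>0$.
\end{enumerate}
The property is preserved under unions of systems and under multiplication of a system by a smooth function.
\end{prop}

Case (2) contains Grushin and Kolmogorov operators whose coefficients are smooth in the elliptic variables $x$ and polynomial in $y$. Case (3) contains all smooth H\"ormander systems, and the sub-Laplacian of the hypersurface $\operatorname{Im}w=e^{-|z|^{-s}}$ near $z=0$. The last assertion covers $L_1(x)+\rho(x,y)^2L_2(y)$ when $L_1$ and $L_2$ are sums of squares of any of these types.

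In the case \eqref{weights}, finitely many potentials suffice. We use the frame $Z_0,\dots,Z_m$ with $a_j=\rho_je_j$. For $S\subset\{0,\dots,m\}$, write $\Lambda_S$ for $\Lambda_\theta$ with $\theta=\operatorname{span}\{e_j:j\in S\}$. This function vanishes exactly where $\{Z_j\}_{j\in S}$ violates the bracket condition.

\begin{thm}\label{thm:weights}
Assume \eqref{weights}. Then $L$ is hypoelliptic if and only if
\[
V_S=\Lambda_S+\sum_{j\notin S}\rho_j^2
\]
is a barrier for every $S\subset\{0,\dots,m\}$.
\end{thm}

If all $\rho_j=1$, only the full set $S$ matters. Its potential vanishes along the diffusion started at any of its zeros, so we recover Derridj's theorem.

Without drift, and in particular for $\sum X_j^*X_j$, the criterion is a logarithmic estimate. It resembles the sufficient commutator conditions of \cite{Chr01}, but the cutoff is allowed to depend on $\lambda$.

\begin{thm}\label{thm:log}
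Let $X_0=0$, and let the frame be adapted. Then $L$ is hypoelliptic if and only if the following holds. Given an open set $\Omega'\Subset\Omega$, disjoint compact sets $K_0,K_1\subset\Omega'$ and $\delta>0$, there is $\lambda_0$ such that for all $\lambda\ge\lambda_0$ and $\theta\in\cG$ some Lipschitz function $\varphi$, equal to $0$ on $K_0$ and to $1$ on $K_1$, satisfies
\begin{equation}\label{logest}
(\log\lambda)^2\sum_j\norm{(X_j\varphi)u}^2\le\delta\Big(\sum_j\norm{X_ju}^2+\lambda(U(\cdot,\theta)u,u)+\norm u^2\Big),\quad u\in C_0^\infty(\Omega').
\end{equation}
In the case \eqref{weights}, the $V_S$ may replace the $U(\cdot,\theta)$. Hypoellipticity is then unchanged if each $\rho_j$ is replaced by a smooth function of comparable absolute value.
\end{thm}

Finally we compute sharp rates for noncommuting fields. Let $Z_0,\dots,Z_m$ be analytic fields in the variable $y$ that together satisfy the bracket condition in an open set $O$. Let
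\[
\rho_j(x)=x^{k_j}e^{-|x|^{-\alpha_j}},\qquad k_j\in\{0,1,\dots\},\quad\alpha_j\ge0 .
\]
Put $\kappa_0=k_0+2$, and $\kappa_j=k_j+1$ for $j\ge1$. Let $\Sigma_S\subset O$ be the set where $\{Z_j\}_{j\in S}$ violates the bracket condition. Call $j\in S$ \emph{mobile} for $S$ if $\alpha_j=0$ and $Z_j$ is nonzero at some point of $\Sigma_S$.

\begin{thm}\label{thm:rates}
The operator $\pd_x^2+\sum_{j=1}^m\rho_j(x)^2Z_j^2+\rho_0(x)Z_0$ is hypoelliptic in $(-1,1)\times O$ if and only if $\min_{i\notin S}\alpha_i<\kappa_j$ whenever $j$ is mobile for $S$.
\end{thm}

\section{Orders of magnitude}\label{sec:tools}
All arguments are local. We multiply the $a_j$, the $b_j$ and the potentials by a cutoff in $C_0^\infty(\Omega)$ that equals $1$ near the compact set under consideration. The flows are then globally defined.

A \emph{gauge} is a positive sequence $\eps=\eps_\nu\to0$. Other objects may also depend on $\nu$. Statements are meant for large $\nu$, and we pass to subsequences freely. A sequence is
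\begin{itemize}
\item \emph{small} if it is $O(\eps^\kappa)$ for some $\kappa>0$;
\item \emph{moderate} if it is $O(\eps^{-\kappa})$ for every $\kappa>0$;
\item \emph{substantial} if its reciprocal is moderate.
\end{itemize}
A smooth function is moderate if each of its $C^N$ norms is moderate. A set is small or substantial if its measure is. All bounds are uniform in auxiliary variables such as time and the Brownian path. The letter $A$ denotes a moderate sequence that may change from line to line. We use four elementary facts.
\begin{enumerate}
\item[(O1)] A nonnegative sequence has a small or a substantial subsequence.
\item[(O2)] If a moderate function on the unit cube is small, so is each derivative, by interpolation. A function with moderate H\"older norm on a cube of substantial side is small as soon as it is small outside a small set.
\item[(O3)] If a substantial set is divided into a moderate number of pieces, one piece is substantial.
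\item[(O4)] Given a substantial set and countably many small sets, removing the first $N_\nu$ of them leaves a substantial set, provided $N_\nu\to\infty$ slowly enough.
\end{enumerate}

\begin{lem}[Change of gauge]\label{lem:gauge}
Let $f_\iota$ be a uniformly moderate family of functions on a cube. Suppose that for each multi-index $\beta$ the value $\pd^\beta f_\iota(u_\iota)$ is small, uniformly in $\iota$. Fix countably many moderate sequences. Then there is a gauge $\eps'\ge\eps$ for which these sequences remain moderate and $f_\iota$ is small on $|u-u_\iota|\le\mu$, with $\mu$ substantial.
\end{lem}
\begin{proof}
For each $N$, choose $0<\kappa_N\le1/N$ so that the derivatives of order at most $N$ at $u_\iota$ are $O(\eps^{(N+1)\kappa_N})$. Put $\mu=\eps^{\kappa_N}$. For $\nu\ge\nu_N$, Taylor's formula gives $|f_\iota|\le\mu^N$ on $|u-u_\iota|\le\mu$. We may also assume that $\mu\le1/2$ and that the first $N$ given sequences are at most $1/\mu$. Let $N\to\infty$ slowly with $\nu$, and set $\eps'=\mu^N$.
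\end{proof}

Whenever we use this lemma, the list contains all moderate bounds introduced up to that point. Small quantities remain small.

Time intervals $[0,T]$ will always have $e^T$ moderate. Let $\Phi^\theta_{s,t}$ be the stochastic flow of the fields $X_j^\theta(x)=Z_{\pi_\theta a_j(x)}(x)$. Put $W_{s,t}=W_t-W_s$ and $\W^{ij}_{s,t}=\int_s^tW^i_{s,s'}\circ dW^j_{s'}$. By Appendix \ref{app}, outside an event of any prescribed substantial probability, paths are \emph{regular} in the following sense.
\begin{enumerate}
\item[(R1)] The derivatives of $\Phi_{s,t}$, of its lift to the cosphere bundle, of $\Phi^\theta_{s,t}$, and of their inverses are moderate.
\item[(R2)] $|W_{s,t}|\le A|t-s|^{4/9}$ and $|\W_{s,t}|\le A|t-s|^{8/9}$. For every trajectory and every moderate $f$,
\[
f(p_t)-f(p_s)=\sum_{j=0}^mH_jf(p_s)W^j_{s,t}+\sum_{i,j=1}^mH_iH_jf(p_s)\W^{ij}_{s,t}+O(A|t-s|^{4/3}).
\]
The same expansion holds for $\Phi$ and $\Phi^\theta$, with $X_j$ and $X_j^\theta$ in place of $H_j$.
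\item[(R3)] $(\Phi^\theta_{s,t})^*Y^\theta_i=\sum_lG_{il}Y^\theta_l$, where the matrices $G$ and $G^{-1}$ are bounded by $A$.
\end{enumerate}
These bounds are uniform in $\theta$. By interpolation, the derivatives of the flows have moderate H\"older norms in time. We restrict all substantial events to regular paths.

\begin{lem}\label{lem:exit}
Let $x_*\in\Omega$ and $R>0$. There are a ball $B$ centered at $x_*$ and a smooth function $1\le\phi\le2$, constant outside a compact set, such that $L\phi\ge R\phi$ in $B$. We may also arrange that $x_t$ remains in $B$ up to time $t$ with probability at most $2e^{-Rt}$.
\end{lem}
\begin{proof}
The $X_j$ do not all vanish at $x_*$, so some $f$ satisfies $f(x_*)=0$ and $Lf(x_*)>0$. Take $\phi=3/2+Mf$ near $x_*$, with $M$ large. For the last assertion, do the same with all $b_j=0$ and apply It\^o's formula to $e^{Rt}\phi(x_t)$.
\end{proof}

\begin{lem}[Short passages]\label{lem:short}
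Suppose $V$ is not a barrier. Then there are $x_*\in\Omega$ and $r=r_\nu\to0$ with the following property. For any sequence $C_\nu\ge1$ there is a gauge for which $C_\nu$ and $1/r$ are moderate, together with initial points $p_0$ with $x_0\to x_*$, times $T$ with $e^T$ moderate, and a substantial event on which
\[
\sup_{t\le T}V(p_t)\text{ is small},\qquad\sup_{t\le T}|x_t-x_0|\le r,\qquad|x_T-x_0|\ge r/2 .
\]
\end{lem}
\begin{proof}
There are $K,r_0,N$ such that $\sup_{K\times\Xi}\cP_V(\cdot\,;r_0,\lambda)>\lambda^{-N}$ for arbitrarily large $\lambda$. Put $r=r_0/\nu$. A displacement of $r_0$ requires $\nu$ successive displacements of $r$. By the strong Markov property, $\cP_V(p;r,\lambda)>\lambda^{-N/\nu}$ at some point $p=p(\nu,\lambda)$ over the closed $r_0$-neighborhood of $K$. Let $z_\nu$ be a limit point of the base points as $\lambda\to\infty$, and pass to a subsequence with $z_\nu\to x_*$.

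Given $C_\nu$, choose such a $\lambda\ge(C_\nu+\nu)^\nu$ with base point within $1/\nu$ of $z_\nu$, and put $\eps=1/\lambda$. The event $\int_0^{\tau_r}V\le\eps^{1/2}$ has probability at least $\eps^{N/\nu}-\exp(-\eps^{-1/2})$, so it is substantial. By Lemma \ref{lem:exit} we may assume that $e^{\tau_r}$ is moderate on it. On regular paths $\tau_r$ is substantial, and $V(p_t)$ is small on $[0,\tau_r]$ by (O2). Round $\tau_r$ down to a sufficiently fine grid of substantial mesh. By (O3) the rounded value $T$ may be taken deterministic.
\end{proof}

The next lemma is an occupation time variant of Norris's lemma \cite{Nor}. It applies equally to $x_t$ and the $X_j$.

\begin{lem}\label{lem:local}
Let $f$ be moderate and $\eta$ small, with $f$ and $p_0$ deterministic. There is a small $\beta$ such that the pairs $(t,\omega)$ with $t\le T$, $\omega$ regular, $|f(p_t)|\le\eta$ and $\max_{0\le j\le m}|H_jf(p_t)|>\beta$ form a set of measure at most $\beta$. The choice of $\beta$ is uniform in $p_0$ and over uniformly moderate $f$.
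\end{lem}
\begin{proof}
Apply Dynkin's formula to $\psi(f)$, where $\psi(s)=(s^2+\eta^2)^{1/2}$. We have $|\psi'|\le1$, $\psi''\ge0$, and $\psi''\ge1/(3\eta)$ on $[-\eta,\eta]$. Hence
\[
\E\int_0^T\mathbf 1_{\{|f(p_t)|\le\eta\}}\sum_{j\ge1}|H_jf(p_t)|^2\,dt\le A\eta .
\]
This settles $j\ge1$. Apply this case also to the functions $H_jf$. Outside a small set, $|f(p_t)|\le\eta$ then implies that $f$, $H_jf$ and $H_iH_jf$ $(i,j\ge1)$ are at most $h^3$ in absolute value at $p_t$, for a small $h$. Let $S(\omega)$ be the set of times with this property.

Cut $[0,T]$ into at most $T/h+1$ intervals of length at most $h$. Those meeting $S(\omega)$ in measure at most $h^2$ contribute a small set. Any other interval contains $s,t\in S(\omega)$ with $h^2\le t-s\le h$. Then (R2) gives $|H_0f(p_s)|\le A(h+h^{1/3})$. By H\"older continuity, $H_0f(p_t)$ is small on the whole interval.
\end{proof}

\begin{lem}\label{lem:compare}
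Put $R_j=X_j-X_j^\theta$. Suppose that on a regular path the coefficients of the $R_j$, and their derivatives along the $X_i$, are small at $x_t$ for all $t$ in an interval. Then $x_t-\Phi^\theta_{s,t}(x_s)$ is small for all $s\le t$ in that interval.
\end{lem}
\begin{proof}
Let $\eta$ be the small bound. Divide $[s,t]$ into $\lceil\eta^{-1/2}\rceil$ equal steps $[t_i,t_{i+1}]$. By (R2) for both flows,
\[
|x_{t_{i+1}}-\Phi^\theta_{t_i,t_{i+1}}(x_{t_i})|\le A\eta^{2/3}.
\]
Apply $\Phi^\theta_{t_{i+1},t}$ and sum. By (R1) the total error is at most $A\eta^{1/6}$.
\end{proof}

\section{Proofs of the applications}\label{sec:applproofs}
\subsection{Frames and weights}
\begin{proof}[Proof of Proposition \ref{prop:examples}]
In case (1), the left side of \eqref{adapted} is $|\pd^\alpha\rho_j||\sigma_j|$. In case (2), $a_j$ depends only on $x$, and $Z_{\pd_x^\alpha a_j}=(\operatorname{ad}\pd_x)^\alpha X_j$ lies in the module generated by the $X_I$. In case (3), use the frame $Z_0,\dots,Z_m,\pd_1,\dots,\pd_n$, and note that $|\det(X_{I_1},\dots,X_{I_n})|\le C\sum_i|\langle\xi,X_{I_i}\rangle|$ for unit $\xi$.

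For a union, juxtapose the frames. For a common factor $\rho$, induction shows that $\rho^{|I|}X_I$ is a smooth combination of brackets of the $\rho X_j$. By Leibniz's rule, the new left side of \eqref{adapted} is at most $C|\rho|(\sum_{|I|\le N}|\langle\xi,X_I\rangle|)^\gamma$. So \eqref{adapted} holds with exponent $\min(\gamma,1/N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Each $V_S$ is one of the functions $U(\cdot,\theta)$, so the condition is necessary. Conversely, given $\theta$ and $\lambda\ge1$, let $S=\{j:\dist(e_j,\theta)\le\lambda^{-1/3}\}$. Then $\Lambda_S\le\Lambda_\theta+C\lambda^{-1/3}$, and therefore $\lambda U(\cdot,\theta)\ge\lambda^{1/3}V_S-C$. By the Cauchy--Schwarz inequality,
\[
\cP_U((x,\theta);r,\lambda)^2\le\E_xe^{2C\tau_r}\cdot\cP_{V_S}(x;r,\lambda^{1/3}).
\]
For small $r$, the first factor is locally bounded by Lemma \ref{lem:exit}. Thus $U$ is a barrier.
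\end{proof}

\subsection{The logarithmic estimate}
\begin{proof}[Proof of Theorem \ref{thm:log}]
We show that \eqref{logest} is equivalent to the barrier property. The argument uses the weight method of Agmon and Davies \cite{Agm,Dav}, and applies to any smooth nonnegative potential, in particular to $V_S$. For $\psi\in C_0^\infty$ with $0\le\psi\le1$, put
\[
u_t(x)=\E_x\Big[\psi(x_t)e^{-\lambda\int_0^tU(x_s,\theta)ds}\Big].
\]
This function is smooth, has compact support, and solves $\pd_tu_t=(\sum X_j^2-\lambda U)u_t$.

Suppose $U$ is a barrier. Let $\psi=1$ near $K_1$ and $\psi=0$ near $K_0$, and set
\[
w=\lambda^{-N}+\int_0^{N\log\lambda}e^{-t}u_t\,dt .
\]
Then $(-\sum X_j^2+\lambda U+1)w\ge0$. For large $\lambda$ we have $w\le\lambda^{1-N}$ on $K_0$. Considering times $t\le1/\lambda$ gives $w\ge\lambda^{-2}$ on $K_1$. The function $g=\log w$ satisfies $\sum|X_jg|^2\le\lambda U+1-\sum X_j^2g$. Multiplying by $|u|^2$ and integrating by parts, we get
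\[
\sum\norm{(X_jg)u}^2\le C\Big(\sum\norm{X_ju}^2+\lambda(Uu,u)+\norm u^2\Big),
\]
with $C$ independent of $N$. Let $\varphi$ be the truncation to $[0,1]$ of $(g/\log\lambda+N-1)/(N-3)$. It satisfies \eqref{logest} if $N$ is large.

Now assume \eqref{logest}, and suppose that $U$ is not a barrier. Take $x_*$ and $r$ from Lemma \ref{lem:short}. Let $\Omega'$ be a fixed ball about $x_*$, let $N=2n+2$, and let $\delta$ be a sufficiently small constant. Consider $K_1=\overline B(z,r/8)$ and $K_0=\pd B(z,r/4)$, for $z$ in a finite $r/16$-net of a neighborhood of $x_*$. Let $C_\nu$ bound the corresponding thresholds $\lambda_0$, and apply the lemma.

Choose $z$ within $r/16$ of $x_0$, and redefine $\varphi$ as $0$ outside $B(z,r/4)$. Let $\psi$ vanish on this ball and equal $1$ for $r/3\le|x-z|\le2r$. The function $f_t=\lambda^{N\varphi}u_t$ satisfies
\[
\tfrac12\tfrac d{dt}\norm{f_t}^2\le-\tfrac12\sum\norm{X_jf_t}^2-\lambda(Uf_t,f_t)+2N^2(\log\lambda)^2\sum\norm{(X_j\varphi)f_t}^2+C\norm{f_t}^2 .
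\]
By \eqref{logest}, applied to $f_t$ times a fixed cutoff, the right side is at most $C\norm{f_t}^2$. Hence $\norm{u_T}_{L^2(K_1)}\le A\lambda^{-N}$ for $\lambda\ge C_\nu$.

By (R1) there is $\gamma>0$ such that, on the event of Lemma \ref{lem:short}, $U\le\eps^\gamma$ along all trajectories starting in $B(x_0,\eps^{2\gamma})$. For $\lambda=\eps^{-\gamma/2}$, the function $u_T$ is then substantial on this ball of radius $\lambda^{-4}$. So $\norm{u_T}_{L^2(K_1)}\ge\lambda^{-2n-1}$, a contradiction.
\end{proof}

\subsection{Sharp rates}
\begin{proof}[Proof of Theorem \ref{thm:rates}]
We apply Theorem \ref{thm:weights}. Subfamilies omitting $\pd_x$ have potential at least $1$, which is a barrier. The other potentials are comparable to $V=\Lambda_S(y)+\sum_{i\notin S}\rho_i(x)^2$. Write the diffusion as $(x_t,y_t)$, and put $\alpha=\min_{i\notin S}\alpha_i$.

\emph{Sufficiency.} Suppose $V$ is not a barrier. Then $S$ is a proper subset. Apply Lemma \ref{lem:short} with $C_\nu=\exp\exp(1/r)$, so that $r\ge1/\log\ell$, where $\ell=\log(1/\eps)$. By hypothesis we can choose $\alpha<\alpha'<\kappa$ with $\kappa\ge1$ and $\kappa\le\kappa_j$ for all mobile $j$. Put $\delta=\ell^{-1/\alpha'}$. On the event of the lemma, for $t\le T$,
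\[
|x_t|\le\delta,\qquad|\rho_jZ_j|\le C\delta^{\kappa-1}\ \ (j\ge1),\qquad|\rho_0Z_0|\le C\delta^{\kappa-2}.
\]
The last two bounds are clear if $j$ is mobile, if $\alpha_j>0$, or if $j\notin S$. In the remaining case $Z_j$ vanishes on $\Sigma_S$, and \L ojasiewicz's inequality $|Z_j|\le C\Lambda_S^\gamma$ makes it small.

Brownian motion stays in $[-\delta,\delta]$ up to time $T$ with probability at most $Ce^{-T/\delta^2}$. Hence $T\le\ell\delta^2$. The drift of $y_t$ therefore contributes at most $C\ell\delta^\kappa$. Its martingale part has quadratic variation at most $C\ell\delta^{2\kappa}$, so it is at most $\ell\delta^\kappa$ outside an event of probability $Ce^{-c\ell}$. The total displacement is thus bounded by a negative power of $\ell$. This is less than $r/2$, a contradiction.

\emph{Necessity.} Suppose $\kappa=\kappa_j\le\alpha$ for some mobile $j$. Take $\kappa_j$ minimal, with $j=0$ if $0$ attains the minimum. Choose $y_0\in\Sigma_S$ with $Z_j(y_0)\ne0$. For $\ell\to\infty$, put $\delta=\ell^{-1/\kappa}$ and $T=t_0\ell\delta^2$, where $t_0>0$ is a sufficiently small constant. Start at $(3\delta/4,y_0)$.

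With probability at least $e^{-C\ell}$, $x_t$ stays in $[\delta/2,\delta]$ up to time $T$. Condition on such a path. If $j\ge1$, add the drift $\delta^{-1}$ to $W^j$. The Girsanov density has second moment at most $e^{C\ell}$. In either case, the equation for $y_t$ now contains a drift $g(t)Z_j$, with $g>0$ and $\int_0^Tg$ comparable to $t_0$.

Let $\tilde y_t$ solve the equation with the terms $i\notin S$ deleted. It stays on the orbit of $\{Z_i\}_{i\in S}$ through $y_0$, which lies in $\Sigma_S$. So only mobile indices and indices with $\alpha_i>0$ act on it. Its noise has variance $O(T\delta^{2\kappa-2})=O(1/\ell)$, and its other drift terms contribute $O(1/\ell+\delta)$. With probability tending to $1$, it therefore follows the integral curve of $Z_j$ over a distance bounded below.

The deleted terms are $O(e^{-\ell})$ and $T=o(\ell)$. Gronwall's inequality gives $|y_t-\tilde y_t|\le e^{-\ell/2}$ with probability tending to $1$. Returning to the original measure, with probability at least $e^{-C\ell}$ the diffusion travels a fixed distance by time $T$ while $V\le Ce^{-\ell/2}$. Taking $\lambda=e^{\ell/4}$ shows that $V$ is not a barrier.
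\end{proof}

\section{Proof of Theorem \ref{thm:main}: sufficiency}\label{sec:suff}
We prove (d)$\Rightarrow$(a) by a commutator argument with a symbol built from the lifted diffusion. Let $O\Subset\Omega$, $Lu\in C^\infty(O)$ and $u\in H^s_{loc}(O)$. It suffices to show that $u\in H^{s+\gamma}_{loc}(O)$, with $\gamma>0$ independent of $s$.

First, $X_ju\in H^s_{loc}(O)$ for $j\ge1$. Indeed, for $\zeta\in C_0^\infty(O)$ the function $w=\langle D\rangle^s(1-\delta\Delta)^{-1}\zeta u$ satisfies $Lw=\sum_{j\ge1} X_jf_j+f_0$, with all $f_j$ bounded in $L^2$ as $\delta\to0$. Pairing with $w$ bounds $\norm{X_jw}$.

Fix $x_*\in O$, take $\zeta=1$ near $x_*$, and put $v=\langle D\rangle^s\zeta u$. The operators $\tilde X_j=X_j+\frac12\operatorname{div}X_j$ are skew-symmetric. We have $v\in L^2$, $v_j:=\tilde X_jv\in L^2$ for $j\ge1$, and
\begin{equation}\label{veq}
L_*v:=\Big(-\sum_{j\ge1}\tilde X_j^2-\tilde X_0\Big)v=\sum_{j\ge1}B_jv_j+B_0v+f .
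\end{equation}
Here the $B_j$ are pseudodifferential operators of order $0$, and $f\in L^2$ is smooth near a closed ball $\overline{B_*}$ centered at $x_*$.

In this section the $H_j$ act on $\R^n\times\R^n$, and $\cH'=\sum_{j\ge1}H_j^2-H_0$. We consider real symbols $g(x,\xi)$ for which all the norms
\[
\norm g_N=\sup\,(|\xi|+|\xi|^{-1})^N\sum_{|\beta|\le N}|\pd^\beta g|
\]
are finite. For $0<h\le1$, let $\Op(g)$ be the Weyl quantization of $g(x,h\xi)$.

\begin{lem}\label{lem:sub}
There are constants $C$ and $C_0\ge1$, and an integer $N$ depending only on $n$, such that every $g\ge0$ supported over $B_*$ satisfies
\[
(\Op(\cH'g+C_0g)v,v)\ge-Ch\norm g_N,\qquad|(\Op(\sigma g)v,v)|\le Ch\norm g_N .
\]
\end{lem}
\begin{proof}
For each integer $k$, the symbols $h^{-k}g(x,h\xi)$ are bounded in $S^k_{1,0}$. So each order gained in the symbolic calculus gives a factor $h$. Write $\equiv$ for equality up to $O(h\norm g_N)$, and let $P=\Op(g)$. Since $P\tilde X_j^2+\tilde X_j^2P=[\tilde X_j,[\tilde X_j,P]]+2\tilde X_jP\tilde X_j$,
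\[
2\operatorname{Re}(PL_*v,v)\equiv2\sum(Pv_j,v_j)-(\Op(\cH'g)v,v).
\]
Also $(Pf,v)\equiv0$. By \eqref{veq},
\[
(\Op(\cH'g+C_0g)v,v)\equiv2\sum(Pv_j,v_j)-2\operatorname{Re}\Big(P\Big(\sum B_jv_j+B_0v\Big),v\Big)+C_0(Pv,v).
\]
The right side is a quadratic form in $(v,v_1,\dots,v_m)$. For large $C_0$, its principal symbol is $g(x,h\xi)$ times a nonnegative Hermitian matrix of order $0$. This symbol is $O(h)$ in $S^1_{1,0}$. The sharp G\aa rding inequality for systems \cite[\S18.1]{Hor85} gives the first claim.

For the second, write $\sigma g=\sum_{j=0}^m\sigma_jg_j$ with $g_j=\sigma_jg/|\xi|^2$. Then $\Op(\sigma_jg_j)\equiv-ih\Op(g_j)\tilde X_j$, which settles $j\ge1$. For $j=0$, \eqref{veq} gives $\tilde X_0v+\sum\tilde X_jv_j\in L^2$. It remains to note that
\[
(\Op(g_0)\tilde X_jv_j,v)=([\Op(g_0),\tilde X_j]v_j,v)-(\Op(g_0)v_j,v_j)=O(\norm g_N).\qedhere
\]
\end{proof}

Let $B(x_*,4r)\subset B_*$ be a ball given by Lemma \ref{lem:exit}, with a rate $R$ chosen below. Let $\chi=\chi_1(x)\chi_2(\xi)$, where $\chi_1\in C_0^\infty(B(x_*,r))$ equals $1$ near $x_*$, and $\chi_2\in C_0^\infty(\R^n\setminus0)$ equals $1$ for $1\le|\xi|\le2$. Let $F_t\ge0$ be the Feynman--Kac solution of
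\[
\pd_tF_t=(\cH'-\lambda\sigma)F_t,\qquad F_0=\chi^2,\qquad\lambda\ge1 .
\]
The underlying flow is linear in $\xi$, and the moments of its derivatives and of its inverse Jacobian grow at most exponentially in time. Differentiating the Feynman--Kac formula gives
\begin{equation}\label{Fbound}
\norm{F_t}_N\le C(\lambda e^t)^{M_N},
\end{equation}
where $M_N$ depends only on $N$ and the vector fields.

Hamilton fields are divergence free, so $\cH'$ is the adjoint of the generator of the unnormalized lift $p_t$. Thus for test functions $\psi$,
\[
\int F_t\psi\,dp=\int\chi(p)^2\,\E_p\Big[\psi(p_t)e^{-\lambda\int_0^t\sigma(p_s)ds}\Big]dp .
\]
By (d) and Lemma \ref{lem:exit}, for every $M$,
\begin{equation}\label{Fmass}
\int_{|x-x_*|\ge2r}F_t\,dp\le C_M\lambda^{-M},\qquad\int F_t\,dp\le Ce^{-Rt}+C_M\lambda^{-M}.
\end{equation}

Let $0\le\zeta_1\in C_0^\infty(B(x_*,4r))$ equal $1$ on $B(x_*,3r)$. Put $T=C_0^{-1}\log\lambda$ and $g=\zeta_1\int_0^Te^{C_0t}F_t\,dt$. Then
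\[
(\cH'+C_0-\lambda\sigma)g=-\chi^2+e,\qquad e=\lambda\zeta_1F_T+\int_0^Te^{C_0t}[\cH',\zeta_1]F_t\,dt .
\]
Interpolate between \eqref{Fmass} and \eqref{Fbound} with $N=2$. If $R/C_0$ is large enough, this gives $\sup|e|\le C/\lambda$. By \cite[Theorem 4.23]{Zwo}, $\norm{\Op(e)}\le C\sup|e|+Ch^{1/2}\norm e_N$. Lemma \ref{lem:sub} now yields
\[
\norm{\chi_2(hD)\chi_1v}^2\le(\Op(\chi^2)v,v)+Ch\le C\lambda^{-1}+Ch^{1/2}\lambda^{M_*}.
\]
Since $e^T\le\lambda$, the exponent $M_*$ is independent of $s$ and $x_*$. Take $\lambda=h^{-4\gamma}$ with $4\gamma(M_*+1)=1/2$. The right side is $O(h^{4\gamma})$. Summing over dyadic $h$ gives $\chi_1v\in H^\gamma$, which proves (a).

\section{Proof of Theorem \ref{thm:main}: necessity}\label{sec:nec}
The implication (a)$\Rightarrow$(b) is trivial. Assume (b), and suppose that $U$ is not a barrier. Take $x_*$ and $r$ from Lemma \ref{lem:short}. By the closed graph theorem and a finite covering, there is $C_\nu$ such that
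\begin{equation}\label{cg}
|u(x_0)|\le C_\nu\norm u_{L^2(B(x_0,r/8))}
\end{equation}
for all $x_0$ near $x_*$ and all continuous solutions of $Lu=0$ in $B(x_0,r/8)$. Apply Lemma \ref{lem:short} with this $C_\nu$. It gives $x_0$, $\theta$, $T$ and a substantial event $\cB$.

\begin{prop}\label{prop:thin}
There are a small $\eta$ and a deterministic set $E$, whose $\eta$-neighborhood has small volume, such that $x_t\in E$ for all $t\le T$ on a substantial part of $\cB$.
\end{prop}
\begin{proof}
The fields $R_j=X_j-X^\theta_j$ are small along the path. By Lemma \ref{lem:local} and (O2), so are their derivatives along the $X_i$, after a small part of $\cB$ is removed. By Lemma \ref{lem:compare}, $x_t$ is within a small distance of $y_t=\Phi^\theta_{0,t}(x_0)$. In particular $\Lambda_\theta(y_t)$ is small.

We cover the path $y_t$ by plaques, in the spirit of \cite{Str}. For $z$ near $x_*$ and $s\in\R^J$ with $|s|\le\delta$, let $\Gamma_z(s)=\exp(s\cdot Y^\theta)z$. Then
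\[
\pd_l\Gamma_z(s)=\int_0^1\big(\exp(\tau s\cdot Y^\theta)_*Y^\theta_l\big)(\Gamma_z(s))\,d\tau .
\]
By \eqref{fingen}, these push-forwards are combinations of the $Y^\theta_i$. Their coefficients solve a linear differential equation and form a smooth matrix $I+O(|s|)$. Fix $\delta$ sufficiently small. Then
\begin{equation}\label{plaque}
\pd_l\Gamma_z=\sum_iM_{li}\,Y^\theta_i\circ\Gamma_z,\qquad\norm{M^{\pm1}}\le2,\qquad C^{-1}\Lambda_\theta(z)\le\Lambda_\theta\circ\Gamma_z\le C\Lambda_\theta(z),
\end{equation}
uniformly in $z$ and $\theta$. So the $Y^\theta_i$ and the $X_j^\theta$ lift through $\Gamma_z$ to fields on $\{|s|\le\delta\}$ with uniformly bounded derivatives.

Let $\mathcal N$ be a finite $\delta/8$-net in this ball. If $|s-s'|\le\delta/8$ and $z'=\Gamma_z(s')$, then $\Gamma_z(s)=\Gamma_{z'}(s'')$ for some $|s''|\le\delta/2$. To see this, lift the image of the segment $[s',s]$ through $\Gamma_{z'}$ and use \eqref{plaque}.

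Now lift $y_t$ through $\Gamma_{x_0}$, starting at $s=0$. Each time the lift reaches $|s|=\delta$, pass to a new center $z'$ as above, with $s'\in\mathcal N$. Stop if $y_t$ leaves a fixed neighborhood of $x_*$, which does not happen on $\cB$ before time $T$. After $i$ changes there are at most $|\mathcal N|^i$ possible centers.

Between changes the lift travels a distance at least $\delta/2$. So each waiting time $\tau$ satisfies $\E(e^{-\tau}\mid\text{past})\le\vartheta$ for a constant $\vartheta<1$. The probability of $i$ changes by time $T$ is at most $e^T\vartheta^i$. This is less than half the probability of $\cB$ for some $i=o(\log(1/\eps))$. Hence, on a substantial part of $\cB$, the path $y_t$ lies in a deterministic union of a moderate number of plaques.

We keep only the plaques that such paths visit. On each of them $\Lambda_\theta$ is small, by \eqref{plaque}, and therefore so is the $n$-th singular value of $d\Gamma_z$. Let the small number $\eta$ bound both this singular value and $|x_t-y_t|$.

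We use the following case of Yomdin's quantitative Sard theorem \cite{Yom}. If a map from a ball in $\R^J$ to $\R^n$ has bounded $C^k$ norm and its $n$-th singular value is everywhere at most $\eta$, then its image is covered by $C\eta^{1-n-J/k}$ balls of radius $\eta$. With $k=2J$, the $2\eta$-neighborhood of each plaque has volume at most $C\eta^{1/2}$. Let $E$ be the closed $\eta$-neighborhood of the union of the plaques.
\end{proof}

Choose a smooth $0\le f\le1$ that equals $1$ on $E\setminus B(x_0,r/4)$, vanishes on $B(x_0,r/8)$, and has support of small volume. Take $\phi$ from Lemma \ref{lem:exit} with $R=1$. Choose a smooth $b\ge0$, vanishing near $x_*$ and constant outside a compact set, with $(L+b)\phi\ge\phi$ on $\R^n$. Put $u_t(x)=\E_x[M_tf(x_t)]$, where
\[
M_t=\exp\Big(-\frac12\sum_{j\ge1}\int_0^tb_j\,dW^j-\int_0^t\Big(\frac14\sum_{j\ge1}b_j^2+b_0+b\Big)ds\Big).
\]
Then $u_t$ is smooth, is supported in a fixed compact set, and solves $\pd_tu_t=-(L+b)u_t$. Comparison with $\phi$ gives $0\le u_t\le2e^{-t}$. The energy inequality gives $\norm{u_t}\le e^{Ct}\norm f$.

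It follows that $u=\int_0^\infty u_t\,dt$ is continuous, solves $(L+b)u=f$, and has small $L^2$ norm. In particular $Lu=0$ in $B(x_0,r/8)$, so $u(x_0)$ is small by \eqref{cg}.

On the other hand, on the event of Proposition \ref{prop:thin}, $f(x_t)=1$ during a substantial time interval ending at $T$. Since $\E\sup_{t\le T}M_t^{-1}\le Ce^{CT}$, the factor $M_t$ is substantial on half of that event. So $u(x_0)$ is substantial. This contradiction proves (c).

\section{Proof of Theorem \ref{thm:main}: closing the gap}\label{sec:gap}
Assume (c), and suppose that $\sigma$ is not a barrier. Take $x_*$ and $r$ from Lemma \ref{lem:short}, applied to $\sigma$. By (c) there is $C_\nu$ such that
\begin{equation}\label{target}
\cP_U((x,\theta);r/\nu,\lambda)\le C_\nu\lambda^{-\nu}\qquad\text{for }x\text{ near }x_*,\ \theta\in\cG,\ \lambda\ge1 .
\end{equation}
All gauges below keep $C_\nu$ and $1/r$ moderate. We will contradict \eqref{target}.

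\subsection{An approximate integral manifold}
Let $Q=[0,1]^k$. Consider a deterministic moderate map $p_0=(x_0,\xi_0):Q\to\R^n\times S^{n-1}$, a time $T$ with $e^T$ moderate, and a substantial event $\cB$. Let $p_t(u)$ be the trajectory starting at $p_0(u)$. Put
\[
D_t=x_t(Q),\qquad w_t=\pd_1x_t\wedge\dots\wedge\pd_kx_t,\qquad\norm Y_t=\sup_Q|Y(x_t)\wedge w_t|,
\]
with $w_t=1$ if $k=0$. We call these data a \emph{passage of dimension $k$} if, for all $u\in Q$,
\begin{enumerate}
\item[(P1)] $|w_0|$ is substantial and each $\langle\xi_0,\pd_ix_0\rangle$ is small;
\item[(P2)] on $\cB$, $\sigma(p_t)$ is small and $x_t\to x_*$, uniformly for $t\le T$;
\item[(P3)] on $\cB$, $|x_T-x_0|\ge cr$ for a constant $c>0$.
\end{enumerate}
By (R1), property (P1) persists for all $t\le T$. It forces $k<n$. We may always \emph{shrink} $Q$, that is, restrict to a subcube of substantial side and rescale. A vector field $Y$ is \emph{tangent} to $D_t$ if $\norm Y_t$ is small.

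The next proposition makes no use of the frame. Its proof follows the construction of orbits by successive flows \cite{Sus}.

\begin{prop}\label{prop:disc}
For a suitable gauge there is a passage such that, on $\cB$, the fields $X_0,\dots,X_m$ are tangent to $D_t$ for all $t\le T$.
\end{prop}
\begin{proof}
Lemma \ref{lem:short} gives a passage of dimension $0$. We show that a passage of dimension $k$ yields either the conclusion or a passage of dimension $k+1$. Since $k<n$, this suffices.

Shrink $Q$ so that the $D_t$ have diameter $o(r)$. By (O3) we may assume that there is a deterministic $T_1<T$ such that, on $\cB$,
\[
\sup_{t\le T_1}|x_t-x_0|\le cr/2,\qquad|x_{T_1}-x_0|\ge cr/4 .
\]
Consider the median over $\cB$ of $\max_j\sup_{t\le T_1}\norm{X_j}_t$. If it is small, the conclusion holds with $T_1$ in place of $T$.

Otherwise we may assume by (O1) that it is substantial. By H\"older continuity and (O3), we can reduce $Q$ and $\cB$ so that the following holds. There are an index $j$ and a deterministic interval $I\subset[0,T_1]$ of substantial length such that $|X_j(x_t)\wedge w_t|$ is substantial on $I\times Q\times\cB$. Take $I$ so short that regular trajectories move by $o(r)$ in time $|I|$. Put $T'=T-\max I$.

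Let $\omega$ and $\omega'$ be independent Brownian paths. Let $\mathcal E$ be the set of $(t,\omega,\omega')$, $t\in I$, such that following $\omega$ up to time $t$ and then the increments of $\omega'$ gives a path in $\cB$. This set is substantial, and we may assume that $\omega$ and $\omega'$ are regular on it. Let $\hat\Phi^{\omega'}$ be the lifted flow driven by $\omega'$, and put
\[
f_{\omega'}(p)=\int_0^{T'}\sigma(\hat\Phi^{\omega'}_{0,s}p)\,ds .
\]
These functions are uniformly moderate, and $f_{\omega'}(p_t^\omega(u))$ is small on $\mathcal E\times Q$.

Fix $u$ and $\omega'$, and apply Lemma \ref{lem:local} repeatedly. For each $l$, we find that $H_j^lf_{\omega'}(p^\omega_t(u))$ is small on $\mathcal E\times Q$ outside a set of small measure $\beta_l$. Remove the points of $\mathcal E$ whose exceptional set of $u$ has measure greater than $\beta_l^{1/2}$. They form a small set. At the remaining points, smallness holds for all $u$ by (O2). By (O4) we can do this for every $l$ and keep $\mathcal E$ substantial.

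Now fix $(t,\omega)$ whose section $\cB'=\{\omega':(t,\omega,\omega')\in\mathcal E\}$ is substantial. Apply Lemma \ref{lem:gauge} to the functions $s\mapsto f_{\omega'}(e^{sH_j}p_t^\omega(u))$, for $u\in Q$ and $\omega'\in\cB'$. In the new gauge they are small for $0\le s\le\mu$, with $\mu$ substantial. Define
\[
p_0'(u,s)=e^{\mu sH_j}p_t^\omega(u),\qquad(u,s)\in[0,1]^{k+1}.
\]
We check that $(p_0',T',\cB')$ is a passage, after decreasing $\mu$ if necessary.

The new wedge product is the image of $\mu\,w_t\wedge X_j$ under the flow of $X_j$, so it is substantial. The lifted flow preserves $\langle\xi,dx\rangle$ and $\sigma_j$ up to bounded factors, and $\langle\xi_0',\pd_sx_0'\rangle=\mu\sigma_j$. This gives (P1). Property (P3) holds with $c/4$, by (R1) and the choice of $T_1$ and $I$. In particular $T'$ is substantial. Finally (P2) follows from (R1), the smallness of $f_{\omega'}\circ p_0'$ and (O2).
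\end{proof}

\subsection{Freezing the coefficients}
Fix a passage as in Proposition \ref{prop:disc}. Since the $X_j$ have no common zero, $k\ge1$. From now on we argue path by path, with bounds uniform over $\cB$.

Suppose that $Y$ ranges over a bounded set of smooth vector fields and is tangent to $D_t$. Orthogonal projection onto the tangent space gives
\begin{equation}\label{related}
Y\circ x_t=dx_t(\bar Y)+\text{remainder},
\end{equation}
where $\bar Y$ is a moderate vector field on $Q$. By (O2), the remainder and its derivatives are small. Two consequences follow.
\begin{enumerate}
\item[(T1)] The bracket of two such fields is tangent to $D_t$.
\item[(T2)] If a moderate function $f$ is small on $D_t$, so is $Yf$.
\end{enumerate}

\begin{lem}\label{lem:frozen}
After changing the gauge and shrinking $Q$, the analytic field $Z_{a_j(y)}$ is tangent to $D_t$ for all $j$, all $t\le T$ and all $y\in D_t$.
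\end{lem}
\begin{proof}
Put $F=a_j\circ x_t$ and $G_\beta(u)=Z_{\pd^\beta F(u)}(x_t(u))\wedge w_t(u)$. By (T1), every $X_I$ is tangent to $D_t$. Apply \eqref{adapted} to the unit covectors normal to $D_t$ at $x_t(u)$. With the chain rule, this shows that $|F||G_\beta|$ is small.

If $f$ and $g$ are moderate scalar functions and $fg$ is small, then $g\,\pd_if$ is small. This follows from (O2) and the identity
\[
(g\,\pd_if)^2=g\,\pd_if\,\pd_i(fg)-fg\,\pd_if\,\pd_ig .
\]
Iterating, we find that $|\pd^\beta F||G_\beta|$ is small. Since $|G_\beta|\le A|\pd^\beta F|$, the function $G_\beta$ is itself small. Thus every derivative of $u'\mapsto Z_{F(u')}(x_t(u))\wedge w_t(u)$ is small at $u'=u$. Lemma \ref{lem:gauge} completes the proof.
\end{proof}

Shrink $Q$ once more, so that $|x_t(u)-x_t(u')|\ge|u-u'|/A$. Let $Q'=[\frac14,\frac34]^k$ and $D_t'=x_t(Q')$. Define $\norm\cdot'_t$ as before, with the supremum over $Q'$. The next lemma says that the discs slide along themselves.

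\begin{lem}\label{lem:slide}
There is a substantial $\mu\le1$ such that every point of $D_t'$ is within a small distance of $D_s$ whenever $0\le t-s\le\mu$.
\end{lem}
\begin{proof}
Let the small number $\eta$ bound the $C^1$ norms of the remainders in \eqref{related} for the fields $X_j$. Divide $[s,t]$ into $\lceil\eta^{-1/2}\rceil$ equal steps $[t_i,t_{i+1}]$. Starting from $u\in Q'$ at time $t$, define backwards
\[
u_i=u_{i+1}+\sum_{j=0}^m\bar X_j(u_{i+1})W^j_{t_i,t_{i+1}}+\sum_{l,j=1}^m\big((D\bar X_j)\bar X_l\big)(u_{i+1})\W^{lj}_{t_i,t_{i+1}},
\]
with the $\bar X_j$ taken at time $t_i$. Compare Taylor's formula for $x_{t_i}$ with (R2), using $\W^{lj}+\W^{jl}=W^lW^j$. This gives
\[
|x_{t_i}(u_i)-x_{t_{i+1}}(u_{i+1})|\le A\eta^{2/3}.
\]
So $|x_{t_i}(u_i)-x_t(u)|\le A\eta^{1/6}$, as long as the points stay in $Q$. This in turn implies $|u_i-u|\le A(\mu^{4/9}+\eta^{1/6})$, which is less than $1/8$ for a suitable substantial $\mu$. Each step is small, so by induction the points never leave $Q$.
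\end{proof}

\begin{lem}\label{lem:propagate}
Let $\theta\in\cG$, and let $I\subset[0,T]$ be an interval. Suppose that $\dist(a_j(y),\theta)$ is small for all $j$, $t\in I$ and $y\in D'_t$. Suppose also that, for one $t\in I$, the fields $Z_v$ with $v\in\theta$ and $|v|\le1$ are tangent to $D_t'$. Then all $Y^\theta_l$ are tangent to $D_t'$ for every $t\in I$. The resulting bound depends on the given bounds, but not on $I$ or $\theta$.
\end{lem}
\begin{proof}
The fields $R_j=X_j-X_j^\theta$ are small on $D_t'$. By (T2), so are their derivatives along the $X_i$. By Lemma \ref{lem:compare} and (O2), $x_t-\Phi^\theta_{s,t}\circ x_s$ is small in $C^1(Q')$ for $s\le t$ in $I$. By (R1) and (R3), the family $\{Y_l^\theta\}$ is therefore tangent to $D'_t$ if and only if it is tangent to $D_s'$. At the given time it is tangent by (T1).
\end{proof}

\subsection{One subspace for the whole path}
Each use of Lemma \ref{lem:propagate} replaces a small bound by a power of it. We therefore cannot apply it successively on the $T/\mu$ intervals of Lemma \ref{lem:slide}. Instead we merge intervals in $q+1$ rounds, raising the dimension of the subspaces in each round.

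We need a fact from linear algebra. Suppose that a seminorm $\norm\cdot$ is at most $\eta$ on a bounded set $S\subset\R^q$, and let $\beta>0$. Then there is a subspace $\theta$ with
\begin{equation}\label{john}
\dist(v,\theta)\le C\beta\quad(v\in S),\qquad\norm v\le C\eta\beta^{-1}|v|\quad(v\in\theta).
\end{equation}
Indeed, take the span of the semi-axes longer than $\beta$ of the John ellipsoid of the closed convex hull of $S\cup(-S)$. Below, a subspace is \emph{within $\beta$} of another if all its unit vectors are. For subspaces of equal dimension this relation is symmetric.

\begin{prop}\label{prop:theta}
For every path in $\cB$ there is $\theta\in\cG$ such that $U(y,\theta)$ is small for all $t\le T$ and $y\in D_t'$, uniformly over $\cB$.
\end{prop}
\begin{proof}
We prove the following statement for $d=0,\dots,q+1$.

\smallskip\noindent
$(S_d)$ \emph{There is a small $\eta$ such that, for each path, $[0,T]$ is a union of at most $T/\mu+1$ consecutive closed intervals $I_i$, with subspaces $\theta_i$ satisfying
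\[
\dist(a_j(y),\theta_i)\le\eta,\quad\norm{Z_v}_t'\le\eta|v|\qquad(t\in I_i,\ y\in D'_t,\ v\in\theta_i),
\]
and $\dim\theta_i\ge d$ for every interval except possibly the last.}
\smallskip

For $d=0$, use intervals of length $\mu$. At the left endpoint $s$, apply \eqref{john} to the set of all $a_j(y)$, $y\in D_s$, and the seminorm $\norm{Z_v}'_s$. Lemma \ref{lem:frozen} gives a small bound for this seminorm on the set, and we take $\beta$ to be its square root. Lemma \ref{lem:slide} gives the first inequality on the whole interval. Lemma \ref{lem:propagate} then gives the second.

Assume $(S_d)$. We merge intervals from left to right. Let $I_i$ be the first interval not yet used. If it is the last one, or if $\dim\theta_i>d$, keep it. Otherwise let $l>i$ be the first index for which $\theta_l$ is not within $\eta^{1/2}$ of $\theta_{l-1}$.

If there is no such $l$, all later subspaces are within $A\eta^{1/2}$ of $\theta_i$, because their number is moderate. Merge all remaining intervals, and assign $\theta_i$ to the union.

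If $l$ exists, the dimensions of $\theta_i,\dots,\theta_{l-1}$ do not increase, so they all equal $d$. These subspaces are therefore all within $A\eta^{1/2}$ of $\theta_{l-1}$. At the common endpoint $s$ of $I_{l-1}$ and $I_l$, apply \eqref{john} to the union of the unit balls of $\theta_{l-1}$ and $\theta_l$, with $\beta=\eta^{2/3}$. We obtain $\theta$ with $\norm{Z_v}'_s\le C\eta^{1/3}|v|$ for $v\in\theta$, such that both subspaces are within $C\eta^{2/3}$ of $\theta$.

We claim that $\dim\theta>d$. Otherwise $\dim\theta=d$, and $\theta$ is within $C\eta^{2/3}$ of $\theta_{l-1}$. Then $\theta_l$ is within $C\eta^{2/3}$ of $\theta_{l-1}$, contrary to the choice of $l$. Merge $I_i,\dots,I_l$, and assign $\theta$ to the union.

Each new interval satisfies the hypotheses of Lemma \ref{lem:propagate} with one common small bound. This proves $(S_{d+1})$.

In $(S_{q+1})$ there can be only one interval. For its subspace $\theta$, all $Y_l^\theta$ are tangent to $D_t'$, by Lemma \ref{lem:propagate}. Since $k<n$, the function $\Lambda_\theta$ is small on $D_t'$.
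\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Fix $u\in Q'$. By Proposition \ref{prop:theta} there is $\gamma>0$ such that each path in $\cB$ satisfies $U(x_t(u),\theta)\le\eps^\gamma$ on $[0,T]$, for some $\theta$ depending on the path. Cover $\cG$ by $C\eps^{-\gamma q^2}$ balls of radius $\eps^\gamma$. For one of the centers $\theta$, we have $U(x_t(u),\theta)\le C\eps^\gamma$ on $[0,T]$ on a part of $\cB$ of probability at least $\eps^{\gamma q^2}/A$. On this event $\tau_{r/\nu}\le T$, by (P3). With $\lambda=\eps^{-\gamma/2}$ we get
\[
\cP_U((x_0(u),\theta);r/\nu,\lambda)\ge\lambda^{-2q^2-1}.
\]
Since $C_\nu$ is moderate, this contradicts \eqref{target} for large $\nu$. Hence (c) implies (d).
\end{proof}

\appendix
\section{Stochastic flows}\label{app}
Let $H_0,\dots,H_m$ be smooth compactly supported vector fields on a Euclidean space, with stochastic flow $\Psi_{s,t}$. Let $G_t$ solve $dG_t=\sum B_j(\Psi_{0,t})G_t\circ dW^j_t$, $G_0=I$, where the $B_j$ are smooth compactly supported matrices. Consider the quantities
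\begin{gather*}
\norm{\Psi_{s,t}^{\pm1}-\mathrm{id}}_{C^N},\qquad\norm{G_t^{\pm1}}_{C^0},\qquad\frac{|W_{s,t}|}{(t-s)^{4/9}},\qquad\frac{|\W_{s,t}|}{(t-s)^{8/9}},\\
(t-s)^{-4/3}\Big\|\Psi_{s,t}-\mathrm{id}-\sum_{j\ge0}H_jW^j_{s,t}-\sum_{i,j\ge1}(DH_j)H_i\W^{ij}_{s,t}\Big\|_{C^0}.
\end{gather*}
The supremum of each over $0\le s<t\le T$ has expectation at most $C_Ne^{C_NT}$.

For the first two, apply the Burkholder and Gronwall inequalities to the linear equations for the derivatives and the inverse matrices, and then use Sobolev embedding in the initial point \cite[Ch.~4]{Kun}. The next two bounds are the H\"older estimates for Brownian motion and its iterated integrals \cite[Ch.~13]{FV}. The last quantity is bounded by a polynomial in these two suprema and $T$, by the second order Euler estimate for rough differential equations \cite[Ch.~10]{FV}.

Let $e^T$ be moderate and $\beta$ substantial. By Markov's inequality, outside an event of probability $\beta$, these quantities are at most $C2^NC_Ne^{C_NT}/\beta$ for all $N$ at once. Each of these bounds is moderate.

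We apply this to $\Phi$, to its lift, and to $\Phi^\theta$. For the lift, embed the sphere in $\R^n$ and extend the fields. For $\Phi^\theta$, treat the entries of $\pi_\theta$ as additional coordinates that do not move. This gives (R1), and (R2) follows by Taylor's formula.

Finally, $X_j^\theta=\sum_ia_{ji}Z_{\pi_\theta e_i}$, so \eqref{fingen} gives $[X_j^\theta,Y^\theta_i]=\sum_l(B_j)_{il}Y^\theta_l$ with smooth compactly supported $B_j$. It\^o's formula for pull-backs shows that $(\Phi^\theta_{0,t})^*Y^\theta_i=\sum_l(G_t)_{il}Y_l^\theta$. Hence (R3) holds with the matrix $(G_tG_s^{-1})\circ(\Phi^\theta_{0,s})^{-1}$.

\end{document}
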